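# Exact Critical Behavior of the Finite Cluster Typical Medium Theory for Disordered Electronic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical disorder and order parameter exponent of the typical medium dynamical cluster approximation (TMDCA) have so far been extracted from numerical solutions on small clusters. We treat both analytically, for the unmodified scheme at zero broadening. The critical disorder is fixed by a loop gain that can be computed on the isolated cluster. For box, Gaussian, and Lorentzian disorder, and any finite cluster whose threshold is nondegenerate, we prove that a unique metallic solution emerges continuously, and we find its typical density of states in closed scaling form. The exponent is exactly $\beta=1$. For cubic clusters of side $L$ we bound the gain on both sides by Green functions of the Anderson model itself. For Lorentzian disorder in $d\ge3$, the gain equals $L^{-2}$ times the typical squared norm of a resolvent column, up to factors independent of $L$. As the cluster grows, the critical disorder cannot remain above the exact localization threshold. It converges to that threshold if the metal has an explicit ergodicity property, which we do not prove.

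## I. Introduction

A random potential can confine an electron even when the density of states at its energy is finite [1]. In three dimensions this produces a metal-insulator transition with nontrivial exponents and multifractal critical states [2]. For box disorder, in units where $4t=1$, large-scale numerical work gives a critical disorder $W_c\approx2.066$, a correlation length exponent $\nu\approx1.59$, and a multifractal exponent $\alpha_0\approx4.048$. The typical density of states (TDOS) then vanishes with $\beta=\nu(\alpha_0-d)\approx1.67$ [3].

The coherent potential approximation [4] and the dynamical cluster approximation [5] build their medium from arithmetic averages and miss this transition. The typical medium theory of Dobrosavljević, Pastor, and Nikolić [6] uses the geometric average instead. Its single-site version is well understood. Reference [6] obtains $W_c$ by linearization and finds $\beta=1$ at the band center. Reference [7] analyzes the critical region including the Hilbert transform, and Ref. [8] gives closed forms for Lorentzian disorder on the Bethe lattice.

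Ekuma *et al.* [9,10] extended the theory to clusters. In Ref. [10] they report $W_c\approx2.10$ for $N_c\ge12$ sites, and fitted exponents $\beta=1.57$–$1.62$ at $N_c=125$. They anticipate a mean-field crossover near the transition but do not determine it. A later review finds a plateau at $W_c\approx2.25$ [11], and a real-space variant has also been studied [12]. To our knowledge, the critical behavior of the TMDCA has not been derived for any $N_c>1$, and no bound relates its threshold to that of the Anderson model.

In this paper we obtain the following results.

i) The threshold follows from the isolated cluster, with no bath, frequency grid, or pole procedure.

ii) At a nondegenerate threshold of any finite cluster, $\beta=1$, with an explicit amplitude and line shape (Theorem 1).

iii) For large clusters, the TMDCA criterion compares a typical Green function amplitude of the Anderson model with $L^2$. For Lorentzian disorder this identification is sharp up to constants (Theorem 2).

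iv) The limiting critical disorder is at most the exact localization threshold, with equality under a stated property of the metal (Corollary 3).

We verify the nondegeneracy conditions in ii) for a two-site cluster in three dimensions. For larger clusters they remain hypotheses on a finite-dimensional integral. Binary disorder is not covered.

Section II sets up the equations. Section III contains the results, and Sec. IV the conclusions. Appendices A and B give the proofs of Lemma 1 and Theorem 1.

## II. Method

We consider the Anderson model on $\mathbb Z^d$,

$$H=-t\sum_{\langle ij\rangle}(c_i^\dagger c_j+{\rm h.c.})+\sum_iV_in_i,\qquad V_i=Wv_i. \tag{1}$$

The $v_i$ are independent, with a box, Gaussian, or Lorentzian density $p$. Each of these is even, has bounded variation, and satisfies $\int|v|^{1/2}(p\,dv+|dp|)<\infty$. We write $\mathbb E$ for the disorder average, and $c,C$ for positive constants that may change from line to line.

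The cluster has $N=N_c\ge2$ sites and momenta $K$. Let $\bar\epsilon_K$ be the mean of the bare dispersion over the cell of $K$. Let $\nu_K$ be the distribution of $\epsilon-\bar\epsilon_K$ in that cell, and $\tau_K^2>0$ its variance. We assume that the hopping matrix $\bar H=\sum_K\bar\epsilon_K|K\rangle\langle K|$ connects all sites. Functions of $K$ are even and are identified with symmetric matrices on the cluster.

The self-consistency conditions of Ref. [10] are as follows.

1. The hybridization $\Gamma_K(\omega)$ defines $G=(\omega-\bar H-V-\Gamma)^{-1}$ and $\rho^c=-\pi^{-1}\operatorname{Im}G$.

2. The typical spectrum is $\rho_K=rq_K$, where
$$r=\exp\mathbb E\ln\rho^c_{00},\qquad q_K=\mathbb E\frac{N\rho^c_{KK}}{\operatorname{Tr}\rho^c}. \tag{2}$$
Thus $r$ is the TDOS. We call $q$ the *shape*. It lies in the simplex $q_K\ge0$, $\sum_Kq_K=N$.

3. The typical Green function is $g_K=X_K-i\pi\rho_K$, with
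$$X_K=\mathcal H\rho_K,\qquad \mathcal Hf(\omega)={\rm p.v.}\!\int\frac{f(\omega')\,d\omega'}{\omega-\omega'}. \tag{3}$$

4. The coarse-graining condition is $g_K=\int\nu_K(d\epsilon)\,(g_K^{-1}+\Gamma_K-\epsilon)^{-1}$.

For $g_K\neq0$, the last condition reads $\int\nu_K(d\epsilon)(\Gamma_K-\epsilon)/[1+g_K(\Gamma_K-\epsilon)]=0$. By the implicit function theorem, its branch that stays bounded as $g_K\to0$ is

$$\Gamma_K=\tau_K^2g_K+O(g_K^2), \tag{4}$$

a convergent series with real coefficients. Hence $-\operatorname{Im}\Gamma=\pi rP$ with $P_K=q_K[\tau_K^2+O(|g_K|)]$. Both $P$ and $\operatorname{Re}\Gamma$ are smooth in $(X,r,q)$ and even in $r$.

The resolvent identity gives $\rho^c=rM$, where $M=GPG^\dagger$. One pass through the loop therefore sends $(r,q)$ to $(re^\Lambda,F)$, with

$$\Lambda=\mathbb E\ln M_{00},\qquad F_K=\mathbb E\frac{NM_{KK}}{\operatorname{Tr}M}. \tag{5}$$

These are functions of $(\omega,W,X,r,q)$. We call $e^\Lambda$ the *gain*.

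At zero broadening, $r=0$ is self-consistent at any frequency, so a stability requirement is needed to select the physical solution. By a *solution* we mean a spectrum that obeys Eq. (3) and, at almost every $\omega$, one of the following:

- $r>0$, $q=F$, and $\Lambda=0$;
- $r=0$, and $\Lambda\le0$ for every shape with $q=F$.

In the insulator $X=r=0$, and Eq. (5) involves only the isolated cluster:

$$M=RPR,\qquad P_K=\tau_K^2q_K,\qquad R=(\omega-\bar H-V)^{-1}. \tag{6}$$

We denote these values by $\Lambda_0$ and $F_0$, and call a shape *stationary* if $q=F_0$. Stationary shapes exist by Lemma 1 below and Brouwer's theorem. The critical disorder is the stability limit of the insulator,

$$W_c=\sup\{W:\ \Lambda_0\ge0\text{ for some }\omega\text{ and some stationary }q\}. \tag{7}$$

For a single site this is the criterion of Ref. [6]. With box disorder it gives $W_c=e\sqrt6\,t\approx1.66$, as found in Ref. [10].

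## III. Results and Discussion

### A. Expansion about the Insulator

Let $A_K(\omega)=\mathbb E\langle K|\delta(\omega-\bar H-V)|K\rangle$ be the averaged spectral function of the isolated cluster.

**Lemma 1.** *For small $X$ and small $r\ge0$, the functions $\Lambda$ and $F$ are continuous, $F_K>0$, and $\Lambda\to-\infty$ uniformly as $|\omega|\to\infty$. Near any point with $X=r=0$ and all $q_K>0$, they have Hölder continuous first derivatives, up to and including $r=0$. At such a point,*

$$\partial_rF=0,\qquad \partial_r\Lambda=-2\pi^2\sum_K\tau_K^2q_KA_K(\omega). \tag{8}$$

The proof is in Appendix A. For a fixed configuration, $M$ is even in $r$. The linear term arises only after averaging, from configurations with a level close to $\omega$. A level of width $\Delta$ at distance $x$ lowers $\ln M_{00}$ by $\ln(1+\Delta^2/x^2)$, and the integral of this over $x$ is $2\pi\Delta$.

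### B. Critical Parameters

Put $\delta=W_c-W$. We call the threshold *nondegenerate* if three conditions hold.

**(N1)** At $W_c$, exactly one pair $(\omega_c,q_c)$ is stationary with $\Lambda_0\ge0$. There $\Lambda_0=0$, and $1-\partial_qF_0$ is invertible on the tangent space of the simplex.

**(N2)** Along the resulting branch of stationary shapes, the value $\lambda(\omega,W)$ of $\Lambda_0$ satisfies
$$\lambda=\gamma_1\delta-\gamma_2(\omega-\omega_c)^2+o\big(|\delta|+(\omega-\omega_c)^2\big),\qquad\gamma_1,\gamma_2>0.$$

**(N3)** The averaged density of states of the isolated cluster is positive at $\omega_c$.

Conditions (N1) and (N2) say that the gain first reaches one at a simple maximum and with nonzero slope. Condition (N3) is automatic for Gaussian and Lorentzian disorder. None of them refers to the metallic solution.

Near the threshold, $q=F$ has a unique solution $\hat q(\omega,W,X,r)$ close to $q_c$. Let $\hat\Lambda$ be $\Lambda$ evaluated on it. At the threshold, define $b_K=\partial\hat\Lambda/\partial X_K$ and

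$$a=2\pi^2\sum_K\tau_K^2q_{c,K}A_K(\omega_c),\qquad \tan\pi\theta=\frac\pi a\sum_Kb_Kq_{c,K},\qquad|\theta|<\tfrac12. \tag{9}$$

By Eq. (8), $\partial_r\hat\Lambda=-a<0$ there.

**Theorem 1.** *Suppose the threshold is nondegenerate. There is an $\varepsilon_0>0$ such that, for $W$ near $W_c$, the TMDCA has exactly one solution with $\sup|g_K|\le\varepsilon_0$. It vanishes for $W\ge W_c$. As $\delta\downarrow0$,*

$$\frac{a}{\gamma_1\delta}\;r\!\left(\omega_c+x\sqrt{\gamma_1\delta/\gamma_2}\right)\longrightarrow u_\theta(x)\quad\text{in }L^2(dx). \tag{10}$$

*Here $u_\theta$ vanishes outside $[x_-,x_+]$, and inside*

$$u_\theta(x)=\cos(\pi\theta)\,(x_+-x)^{1-\theta}(x-x_-)^{1+\theta},\qquad x_\pm=\frac{\theta\pm1}{\sqrt{1-\theta^2}}. \tag{11}$$

*If the cluster is bipartite, then $\omega_c=0$, $\theta=0$, and the convergence is uniform. In particular,*

$$r(0)=\frac{\gamma_1}{a}\,(W_c-W)\,[1+o(1)]. \tag{12}$$

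The proof is in Appendix B. The TDOS forms a peak of height proportional to $\delta$ and width proportional to $\delta^{1/2}$, so $\beta=1$. On non-bipartite clusters such as $N_c=125$, the Hilbert transform enters at leading order. It can skew the peak, but it does not change the exponent.

### C. A Solvable Cluster with Lorentzian Disorder

The conditions can be checked by hand for the $2\times1\times1$ cluster of the cubic lattice. Here $\bar H=-\bar t\sigma_x$ with $\bar t=4t/\pi$, and both cells have variance $\tau^2=6t^2-\bar t^2$. Write $P=\tau^2(1+y\sigma_x)$ with $|y|\le1$.

For Lorentzian disorder, the logarithmic averages follow by replacing $\omega-V_i$ with $\omega+iW$, as in Lloyd's solution [13]. With $\varrho=|\omega+iW|$,

$$e^{\Lambda_0}=\tau^2\,\frac{(\omega-y\bar t)^2+(W+\bar t\sqrt{1-y^2})^2}{(\varrho^2-\bar t^2)^2+4\bar t^2W^2}\le\frac{\tau^2(\varrho+\bar t)^2}{(\varrho^2-\bar t^2)^2+4\bar t^2W^2}. \tag{13}$$

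At $\omega=0$, equality holds only for $y=0$, which is stationary by symmetry.

The right side has a negative $\varrho$ derivative when $(\varrho^2-\bar t^2)(\varrho+\bar t)^2>4\bar t^2W^2$. This holds for all $\varrho\ge W$ once $W^2-\bar t^2>W\bar t$. In that range the gain has its unique maximum at $\omega=y=0$, and it falls off at least quadratically in $\omega$. The maximum value $\tau^2(W+\bar t)^2/(W^2+\bar t^2)^2$ has a negative $W$ derivative. It equals one at

$$W_c=\tfrac12\Big[\tau+\sqrt{\tau^2+4\bar t(\tau-\bar t)}\,\Big]\approx0.627, \tag{14}$$

which lies in that range.

With $T=V_1^2+V_2^2+2\bar t^2$, the derivative of the shape map at $\omega=y=0$ is

$$\mathbb E\left[\frac{2(V_1V_2+\bar t^2)}{T}-\frac{4\bar t^2(V_1+V_2)^2}{T^2}\right]<1.$$

The map is smooth in $(\omega,W,y)$, because derivatives in $\omega$ and $W$ can be placed on the density. Thus (N1)–(N3) hold, and Theorem 1 gives, without further assumptions,

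$$r(0)\simeq\frac{W_c^2+2W_c\bar t-\bar t^2}{2\pi\tau^2W_c(W_c+\bar t)}\,(W_c-W). \tag{15}$$

### D. Convergence with Cluster Size

Now take a cube of side $L$, so that $N=L^d$. Then $\bar H+V$ is the Anderson Hamiltonian on a torus, with hopping $s_Lt$ and $s_L=(L/\pi)\sin(\pi/L)$.

For $k$ uniform on $[-\pi/L,\pi/L]$,
$$\tau_K^2=4t^2\sum_{j=1}^d\big[\sin^2\!K_j\operatorname{Var}(\sin k)+\cos^2\!K_j\operatorname{Var}(\cos k)\big].$$
Therefore

$$cL^{-2}\Big(\sum_j\sin^2K_j+L^{-2}\Big)\le\tau_K^2\le CL^{-2},\qquad \frac1N\sum_K\tau_K^{-2}\le CL^2\quad(d\ge3). \tag{16}$$

The second bound holds because $1/\sum_j\sin^2k_j$ is integrable for $d\ge3$.

Let $f_K=\sum_xe^{iK\cdot x}R_{0x}$, and define three typical amplitudes of the Anderson model:

$$S_L=e^{\mathbb E\ln\sum_xR_{0x}^2},\qquad m_L^-=\min_Ke^{\mathbb E\ln|f_K|^2},\qquad m_L^+=e^{\mathbb E\ln\max_K|f_K|^2}. \tag{17}$$

The sum in $S_L$ is the finite-volume form of the quantity in the Simon–Wolff criterion [14].

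**Theorem 2.** *Let $q$ be any stationary shape.*

*(a) For all three distributions, $e^{\Lambda_0}\le CL^{-2}m_L^+$, with $C$ depending only on $d$ and $t$. If $m_L^-\ge L$ and $L$ is large, then also $e^{\Lambda_0}\ge cL^{-2}(\ln L)^{-4}m_L^-$.*

*(b) For Lorentzian disorder and $d\ge3$,*

$$c\,L^{-2}S_L\le e^{\Lambda_0}\le C\,L^{-2}S_L. \tag{18}$$

*The constants are independent of $L$ and $q$. They are uniform for bounded $\omega$ and for $W$ in compact subsets of $(0,\infty)$.*

No nondegeneracy is assumed. The difficulty is that the self-consistent shape could place the bath on momenta that the resonant states avoid. The proof shows that stationarity prevents this.

*Proof of (a).* Put $\bar P=N^{-1}\sum_KP_K\le CL^{-2}$. Since $M_{00}=N^{-1}\sum_KP_K|f_K|^2$, concavity of the logarithm gives

$$\bar P\,m_L^-\le e^{\Lambda_0}\le\bar P\,m_L^+. \tag{19}$$

It remains to bound $\bar P$ from below. Stationarity gives $\bar P=\mathbb E[\operatorname{Tr}(\tau^2M)/\operatorname{Tr}M]$.

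Let $y=\operatorname{Tr}M/(N\bar P)$, so that $y\le\|R\|^2$. Translation invariance and concavity give $\mathbb E\ln y\ge\ln m_L^-\ge\ln L$. Wegner's estimate ${\rm Prob}(\|R\|>z)\le CN/z$ [15] gives $\mathbb E(\ln y-4\ln N)_+\le C/N$. Hence $y\ge\sqrt L$ with probability at least $1/(9d)$ for large $L$.

Set $n=\lceil(d+1)\log_2L\rceil$. For suitable $c$ and $C$, each site $x'=x+2je_1$ satisfies $|V_{x'}|\le C$ and $|V_{x'}-V_x|\ge c$ with probability at least $1/2$, given $V_x$. So, with probability at least $1-1/L$, every $x$ has such a partner with $1\le j\le n$.

If $u=R\phi$ and $z=(\omega-\bar H)u$, then
$$(V_x-V_{x'})u_x=(z_x-z_{x'})-(\phi_x-\phi_{x'})-V_{x'}(u_x-u_{x'}).$$
Let $U$ be translation by $2e_1$. It commutes with $\bar H$, and $\|(1-U^j)u\|\le j\|(1-U)u\|$. On the event just described we obtain
$$\|u\|\le Cn^2\|(1-U)u\|+Cn\|\phi\|.$$

We square this and sum over the columns $\phi$ of $P^{1/2}$. Since $|1-U|^2=4\sin^2K_1$,
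$$\operatorname{Tr}M\le Cn^4\operatorname{Tr}(\sin^2\!K_1\,M)+Cn^2N\bar P.$$
When $y\ge\sqrt L$, the last term is at most $\frac12\operatorname{Tr}M$. By Eq. (16), $\operatorname{Tr}(\tau^2M)/\operatorname{Tr}M\ge cL^{-2}n^{-4}$ then holds with probability bounded below. This gives $\bar P\ge cL^{-2}(\ln L)^{-4}$. ∎

*Proof of (b).* Let $R^\circ$ be the resolvent with site 0 removed. Write $R_{00}=1/\xi$ with $\xi=V^*-V_0$, and let $w$ be the unit vector along the column $R|0\rangle$, with $w_0>0$. The quantities $R^\circ$, $V^*$, and $w$ do not depend on $V_0$, and

$$R=R^\circ+\zeta\,ww^T,\qquad\zeta=\frac1{w_0^2\xi},\qquad R|0\rangle=\zeta w_0w. \tag{20}$$

Put $h=w^TPw$ and $\hat w_K=\langle K|w\rangle$. Then $\Lambda_0=\ln S_L+\mathbb E\ln h$, so we must show that $\mathbb E\ln(L^2h)$ is bounded.

We use two consequences of Lloyd's replacement $V_x\to iW$ in bounded analytic functions [13]. First, $A_K\le1/(\pi W)$ at all energies. Second, $V^*$ is Lorentzian with bounded center and width. To see the latter, apply the replacement to $e^{-isV^*}$ with $s>0$. Thus ${\rm Prob}(|V^*|>y)\le C/y$.

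*Upper bound.* Let $p_W$ be the density of $V_0$. A normalized eigenvector $\psi$ with eigenvalue $E$ obeys $\partial E/\partial V_0=\psi_0^2$, and $E=\omega$ occurs at $V_0=V^*$ with $\psi=w$. Insert $1=\sum_x\psi_x^2$ in the definition of $A_K$, use translation invariance, and change variables from $V_0$ to $E$. This gives

$$N\,\mathbb E\big[p_W(V^*)|\hat w_K|^2\big]\le1/(\pi W). \tag{21}$$

The left side equals $A_K$ for almost every $\omega$, and Fatou's lemma extends the bound to all $\omega$.

Hence $\mathbb E[p_W(V^*)h]\le C\bar P$. By Jensen's inequality,
$$\mathbb E\ln h\le\ln(C\bar P)-\mathbb E\ln p_W(V^*)\le C-2\ln L.$$

*A lower bound on the shape.* By stationarity and translation invariance,
$$q_K=N^2\,\mathbb E\big[M_{00}M_{KK}/(\operatorname{Tr}M)^2\big].$$
Let $T=\operatorname{Tr}R^\circ PR^\circ$. We keep only those $V_0$ for which $|\xi|\le\min(1,w_0^{-2}\sqrt{h/T})$.

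In this window, Eq. (20) gives $\operatorname{Tr}M\le4\zeta^2h$ and $M_{00}=\zeta^2w_0^2h$. The mean of $M_{KK}=\|P^{1/2}R|K\rangle\|^2$ over the two values $\pm\xi$ is at least $\zeta^2h|\hat w_K|^2$, by the parallelogram law. Integrating over the window, we find

$$q_K\ge\frac N8\,\mathbb E\Big[p_*\min\big(Nw_0^2,\,N\sqrt{h/T}\big)\,|\hat w_K|^2\Big], \tag{22}$$

where $p_*=\min_{|\xi|\le1}p_W(V^*-\xi)$.

*Typical sizes.* Let $y\ge1$. With probability $1-C/y$, no eigenvalue lies within $1/(Ny)$ of $\omega$. Since $A_K\le C$, the remaining eigenvalues contribute on average at most $CyN^2\bar P$ to $\operatorname{Tr}M$, and at most $CyN$ to $(R^2)_{00}$. Also $\mathbb E[M_{00}/\operatorname{Tr}M]=1/N$. By Markov's inequality, with probability $1-C/y$,
$$\operatorname{Tr}M\le y^2N^2\bar P,\quad(R^2)_{00}\le y^2N,\quad M_{00}\le y^3N\bar P,\quad|V^*|,|V_0|\le y.$$

Now $w_0^{-2}=\xi^2(R^2)_{00}$ and $\sqrt T\le\sqrt{\operatorname{Tr}M}+\sqrt{M_{00}}/w_0$. Therefore the event
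$$\mathcal G_y=\{|V^*|\le y,\ \ Nw_0^2\ge y^{-4}/4,\ \ T\le Cy^7N^2L^{-2}\}$$
has probability at least $1-C/y$.

*Closing the estimate.* For $\eta\le1$, let $\mathcal B=\mathcal G_y\cap\{\eta/2<L^2h\le\eta\}$ and $\mu_K=\mathbb E[|\hat w_K|^2\mathbf 1_{\mathcal B}]$. Then $\sum_K\mu_K={\rm Prob}(\mathcal B)$.

On $\mathcal B$ we have $p_*\ge cy^{-2}$, so Eq. (22) gives $q_K\ge cNy^{-6}\sqrt\eta\,\mu_K$. Using the Cauchy–Schwarz inequality and Eq. (16),

$$\frac{\eta}{L^2}{\rm Prob}(\mathcal B)\ge\mathbb E[h\mathbf 1_{\mathcal B}]=\sum_K\tau_K^2q_K\mu_K\ge cNy^{-6}\sqrt\eta\sum_K\tau_K^2\mu_K^2\ge\frac{c\sqrt\eta}{y^6L^2}\,{\rm Prob}(\mathcal B)^2. \tag{23}$$

Thus ${\rm Prob}(\mathcal B)\le Cy^6\sqrt\eta$. Since $P>0$, we have $h>0$, and summing over dyadic ranges gives
$${\rm Prob}(L^2h\le\eta)\le C/y+Cy^6\sqrt\eta.$$
The choice $y=\eta^{-1/14}$ bounds this by $C\eta^{1/14}$. Hence $\mathbb E\ln(L^2h)\ge-C$. ∎

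To compare with the exact model, let $H_L$ be the Hamiltonian (1) on the torus. Define $W_{\rm loc}$ as the infimum of those $W_0$ for which, with some $0<s<1$,

$$\chi=\sup_{L,\ \omega,\ W\ge W_0}\ \sum_x\mathbb E\big|(\omega-H_L)^{-1}_{0x}\big|^s<\infty. \tag{24}$$

This is the threshold for complete localization in the fractional moment sense. It is finite by the theorem of Aizenman and Molchanov [16].

**Corollary 3.** *For all three distributions,*

$$\limsup_{L\to\infty}W_c(L)\le W_{\rm loc}. \tag{25}$$

*Suppose, in addition, that there are $W<W_{\rm loc}$ arbitrarily close to $W_{\rm loc}$ such that, for some $\omega$ and $\varepsilon>0$, $m_L^-\ge L^{2+\varepsilon}$ for all large $L$. Then $W_c(L)\to W_{\rm loc}$. For Lorentzian disorder in $d\ge3$, it is enough that $S_L/L^2\to\infty$.*

*Proof.* The matrix $R$ is $s_L^{-1}$ times the resolvent of $H_L$ at $(\omega/s_L,W/s_L)$, and $2/\pi\le s_L<1$. Since $|f_K|^s\le\sum_x|R_{0x}|^s$, Jensen's inequality gives $m_L^+\le C\chi^{2/s}$ for $W\ge W_0$. By Theorem 2(a), the gain is then below one for all $\omega$ and all $W\ge W_0$, once $L$ is large. Under the additional hypothesis, the lower bounds of Theorem 2 make the gain diverge at $(\omega,W)$, so $W_c(L)\ge W$ eventually. ∎

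The additional hypothesis is much weaker than the expected behavior of a metal, in which $m_L^-$ and $S_L$ are of order $L^d$. For Lorentzian disorder it follows from the usual TDOS criterion. Indeed, $(R^2)_{00}$ is at least $\pi/\eta$ times the local density of states with broadening $\eta$. It therefore suffices that the TDOS of the torus stay bounded below at some $\eta=o(L^{-2})$.

We have not proved this hypothesis. The recent delocalization results [17,18] concern weak disorder and do not reach $W_{\rm loc}$.

The bound (25) is unconditional. If $W_{\rm loc}$ is identified with the numerical value $2.066$, then a plateau at $2.10$ or $2.25$ cannot be the limit of $W_c(L)$.

### E. Origin of the Fitted Exponent

For Lorentzian disorder, Eq. (21) and the lower bound on $h$ show that $\bar P$ is of order $L^{-2}$. Since $A_K$ is then bounded above and below, $a$ is of order $L^{d-2}$. The expansion behind Theorem 1 requires $ar\ll1$, so the linear regime is confined to $r\ll L^{2-d}$. The rest of this subsection assumes one-parameter scaling and is heuristic.

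At the true transition, $S_L$ is dominated by levels within $L^{-d}$ of $\omega$, whose typical intensity at a site is $L^{-\alpha_0}$. Thus $S_L\sim L^{2d-\alpha_0}$, and Eq. (18) suggests

$$\lambda\approx(2d-2-\alpha_0)\ln L+\Phi\big((W_{\rm loc}-W)L^{1/\nu}\big) \tag{26}$$

with a scaling function $\Phi$. In three dimensions the first term is only $-0.048\ln L$. The gain is then almost scale invariant at the transition, like a Thouless number [19]. This would explain why $W_c(L)$ changes so little with $L$.

Equation (26) also gives $\gamma_1\sim L^{1/\nu}$. The linear regime then ends at $\delta\sim L^{-1/\nu}$, where $r\sim L^{2-d}\sim\delta^{\nu(d-2)}$. This is the reasoning of Suzuki's coherent anomaly method [20]. For $d=3$ it gives an effective exponent $\nu\approx1.59$, within the fitted range of Ref. [10].

## IV. Conclusions

We have reduced the threshold of the TMDCA to a calculation on the isolated cluster, and solved the full equations near it. At a nondegenerate threshold the TDOS has the profile (11), and $\beta=1$ for every finite cluster. A fitted value near $1.6$ is then a crossover exponent.

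For large clusters, the TMDCA tests whether a typical squared Green function amplitude of the Anderson model exceeds $L^2$. Its insulator is therefore eventually stable whenever $W>W_{\rm loc}$. Convergence of $W_c(L)$ is reduced to a property of the exact metal that makes no reference to the approximation.

That property remains to be proved, as do conditions (N1) and (N2) for the clusters used in practice. Our results also do not exclude additional solutions with a large hybridization.

## Appendix A: Details of the Expansion about the Insulator

We prove Lemma 1. Write $G^{-1}/W=B=A+isP-v$. Here $A$ and $P\ge0$ are real symmetric, $P_{00}>0$, $s=\pi r/W$, and $v$ is diagonal. Let $J=\operatorname{adj}B$ and $n=(JPJ^\dagger)_{00}$. Then

$$\Lambda=\mathbb E\ln n-\mathbb E\ln|\det B|^2-2\ln W,\qquad F_K=\mathbb E\frac{N(JPJ^\dagger)_{KK}}{\operatorname{Tr}JPJ^\dagger}. \tag{A1}$$

In this appendix, constants may depend on $N$.

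**Two estimates.** A real polynomial $Q$ of degree $D$ on a cube in $\mathbb R^k$ satisfies $|Q|\le\varepsilon\sup|Q|$ on at most a fraction $4k\varepsilon^{1/D}$ of the cube [21]. We apply this on a cube of side $\varepsilon^{-c}$ and use the moment bound on $p$ outside it. The result is:

(i) If $Q(v)$ has bounded degree and a coefficient bounded away from zero, then ${\rm Prob}(|Q|\le\varepsilon)\le C\varepsilon^c$.

The same holds when one variable $v_x$ is distributed according to $|dp|$. In that case $Q$ must have such a coefficient as a polynomial in the other variables, or in their differences from $v_x$.

(ii) Let $Q$ be as in (i), depending smoothly on parameters. Suppose the parameter derivatives of $\Psi$ are bounded by $C(1+|v|)^C|Q|^{-C}$, and $\mathbb E|\Psi|^{1+c}$ is bounded. Then $\mathbb E\Psi$ is Hölder continuous in the parameters.

To prove (ii), change the parameters by $\varepsilon$. By (i), $\Psi$ changes by at most $\varepsilon^{1/2}$ outside an event of probability $C\varepsilon^{c'}$. On that event we use Hölder's inequality.

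**Continuity.** The leading coefficient of $\det B$ is $\pm1$. The coefficient of $\prod_{x\ne0}v_x^2$ is $P_{00}$ in both $n$ and $\operatorname{Tr}JPJ^\dagger$, and it is $P_{00}/N$ in $(JPJ^\dagger)_{KK}$. So (i) and (ii) give continuity and $F_K>0$.

For large $|\omega|$, $\mathbb E\ln n\le2(N-1)\ln|\omega|+C$. Gaussian elimination writes $\det B$ as a product of $N$ pivots, each of the form $z_x-v_x$ with $z_x$ independent of $v_x$. The negative part of the logarithm of each pivot has bounded mean. With probability tending to one, each pivot is of order $|\omega|$. Hence $\Lambda\le[-2+o(1)]\ln|\omega|$.

From now on $P>0$, and $A$ is near a matrix whose graph is connected.

**The determinant.** For $s>0$, the differential of $\mathbb E\ln|\det B|^2$ is $2\operatorname{Re}\operatorname{Tr}(dB\,\mathbb EB^{-1})$. Since $B^{-1}=-\sum_x\partial_{v_x}\log B$, integration by parts gives

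$$\mathbb EB^{-1}=\sum_x\int dp(v_x)\,\mathbb E[\log B\,|\,v_x]. \tag{A2}$$

We use the representation
$$\log B=\frac{i\pi}2+\int_0^\infty\big[(1+y)^{-1}-i(B+iy)^{-1}\big]dy$$
and the bound $\|(B+iy)^{-1}\|\le\min(y^{-1},2\|B^{-1}\|)$. They show that $\|\log B\|\le C(1+\ln_+\|B\|+\ln_+\|B^{-1}\|)$, and that the derivative of $\log B$ is at most $C\|B^{-1}\|$.

Fix $v_x$ and a neighbor $x'$. As a polynomial in the other variables, $\det B$ has the coefficients $\pm B_{xx}$ and $\pm[B_{xx}(A+isP)_{x'x'}-B_{xx'}^2]$. These cannot both be small. By (i) and (ii), Eq. (A2) is Hölder continuous up to $s=0$.

At $X=r=0$ we have $\operatorname{Im}\mathbb EG_{KK}=-\pi A_K$. Therefore $\partial_r\mathbb E\ln|\det B|^2=2\pi^2\sum_KP_KA_K$.

**The numerators.** Let $\sigma_1\le\sigma_2$ be the two smallest singular values of $B$, and let $e$ be a unit vector with $\|Be\|=\sigma_1$. We have
$$dJ=\det B\,\big[\operatorname{Tr}(B^{-1}dB)\,B^{-1}-B^{-1}dB\,B^{-1}\big].$$
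The terms of order $\sigma_1^{-2}$ cancel, so $\|dJ\|\le C|\det B|\,\|dB\|/(\sigma_1\sigma_2)$. Also $\sqrt n\ge c|\det B|\,|e_0|/\sigma_1$ and $\|J\|=|\det B|/\sigma_1$. The same formula for $dJ$ gives $|d\ln n|\le C\|dB\|/\sigma_1$.

The explicit dependence on $P$ contributes bounded derivatives. Hence all parameter derivatives of $\ln n$, and of the ratio in Eq. (A1), are bounded by $C(1+\mathcal D)$, where
$$\mathcal D=\min\{1/\sigma_1,\ 1/(\sigma_2|e_0|)\}.$$

We claim that

$${\rm Prob}(\mathcal D>y)\le Cy^{-1-c}. \tag{A3}$$

Let $E_j,\psi_j$ be the eigenpairs of $A-v$. Let $Z$ be the minimum of all gaps $|E_i-E_j|$ and all amplitudes $|\psi_j(0)|$.

If $\sigma_1<1/y$, then $s\,e^\dagger Pe=\operatorname{Im}e^\dagger Be$ gives $s\le C/y$. Hence $\|(A-v)e\|\le C/y$, and some $|E_j|\le C/y$. If also $Z>y^{-1/4}$ and $y$ is large, then $\sigma_2\ge Z/4$, and $e$ is within $C/(yZ)$ of $\psi_j$ up to a phase. This gives $\sigma_2|e_0|\ge Z^2/16>1/y$. So $\mathcal D>y$ requires both $\min_j|E_j|\le C/y$ and $Z\le y^{-1/4}$.

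The variable $Z$ is unchanged by a uniform shift of $v$. We use Wegner's argument [15]. The number of eigenvalues in $(-\varepsilon,\varepsilon)$ equals $-\sum_x\partial_{v_x}\operatorname{Tr}\varphi(A-v)$, where $\varphi(E)=\max(-\varepsilon,\min(E,\varepsilon))$. Integration by parts then gives

$${\rm Prob}\big(\min_j|E_j|<\varepsilon,\ Z\le z\big)\le N\varepsilon\sum_x\int|dp(v_x)|\,{\rm Prob}(Z\le z\,|\,v_x). \tag{A4}$$

Let $Q$ be the determinant of the vectors $(A-v)^k|0\rangle$, $0\le k<N$. It is a shift-invariant polynomial, and $|Q|=\prod_j|\psi_j(0)|\prod_{i<j}|E_i-E_j|\le C(1+|v|)^CZ$. If $Q\not\equiv0$, then (i) bounds the sum in Eq. (A4) by $Cz^c$, which proves Eq. (A3).

To see that $Q\not\equiv0$, note that $\det(A-v)$ has degree one in each variable. A factorization would therefore split the sites into two sets. For adjacent sites $x,x'$ in different sets it would force
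$$\partial_{v_x}\partial_{v_{x'}}\ln\det(A-v)=-\big[(A-v)^{-1}_{xx'}\big]^2$$
to vanish identically, which is false for large $v$. Thus $\det(A-v-E)$ is irreducible and shares no factor with its $00$ cofactor. Their resultant in $E$ is nonzero for some $v$. For that $v$, no eigenvector vanishes at site 0. The spectrum is then also simple, so $Q(v)\ne0$.

By Eq. (A3), the derivatives have a bounded moment of order greater than one. We may differentiate under the average, and (ii) makes the result Hölder continuous. Finally, $GPG^\dagger=G^\dagger PG$, so $JPJ^\dagger$ is even in $r$. Its $r$ derivative vanishes at $r=0$, which completes the proof of Eq. (8). ∎

## Appendix B: Details of the Critical Solution

We prove Theorem 1. Norms are in $L^2(d\omega)$. We use that $\mathcal H/\pi$ is an antisymmetric isometry that commutes with translations.

**Reduction.** Fix a small $\varepsilon_1$, and let $I=[\omega_c-\varepsilon_1,\omega_c+\varepsilon_1]$. Take $\varepsilon_0$ and $|\delta|$ much smaller than $\varepsilon_1^2$. By Lemma 1, (N1), and compactness, the conditions $q=F$ and $\Lambda\ge0$ then force $\omega\in I$ and $q=\hat q$.

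Extend $\hat\Lambda$ to $r<0$ by odd reflection about its value at $r=0$, and solve $\hat\Lambda=0$ for $r$. Since $\hat\Lambda$ decreases in $r$, the definition of a solution becomes

$$r=\big[\ell(\omega)+a^{-1}b\cdot X+\mathcal E(\omega,X)\big]_+,\qquad\sigma=r(\hat q-q_c),\qquad X=\mathcal H(rq_c+\sigma). \tag{B1}$$

Here $\ell=[1+o(1)]\lambda/a$ and $\mathcal E(\omega,0)=0$. For some $\vartheta\in(0,1]$, Lemma 1 gives
$$|\partial_X\mathcal E|\le C(|\omega-\omega_c|+|\delta|+|X|)^\vartheta.$$

We extend these equations globally by a cutoff. In $\ell$, $\mathcal E$, and the expression for $\sigma$, replace $\omega$, $X$, and $r$ by their nearest points in $I$, $\{|X|\le\varepsilon_1\}$, and $[0,\varepsilon_1]$. Then $\ell$ is bounded above by a negative constant outside $I$. The functions $\mathcal E$ and $\sigma$ have Lipschitz constant $O(\varepsilon_1^\vartheta)$ in $(X,r)$, and all three functions are Lipschitz in $\omega$. Solutions with $\sup|g_K|\le\varepsilon_0$ are the same for the original and the cutoff equations.

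**Existence and uniqueness.** Let $\kappa=\tan\pi\theta$ and $s=1/(1+\kappa^2)$. We use the projection method for variational inequalities [22]. Define a map $\mathcal T$ on pairs $(r,\sigma)$ by

$$r\mapsto\Big[(1-s)r+s\big(\ell+\tfrac\kappa\pi\mathcal Hr+a^{-1}b\cdot\mathcal H\sigma+\mathcal E\big)\Big]_+,\qquad\sigma\mapsto r(\hat q-q_c). \tag{B2}$$

Its fixed points are exactly the solutions of Eq. (B1). The operator $1-s+s\kappa\mathcal H/\pi$ has norm $|\kappa|/\sqrt{1+\kappa^2}<1$. Choose $C_1$ large and then $\varepsilon_1$ small. The map $\mathcal T$ is then a contraction in the norm $\|r\|+C_1\|\sigma\|$.

It has a unique fixed point $\mathbf z=(r,\sigma)$, and every trial pair $\mathbf z'$ satisfies

$$\|\mathbf z-\mathbf z'\|\le C\|\mathcal T\mathbf z'-\mathbf z'\|. \tag{B3}$$

Taking $\mathbf z'=0$ gives $\|\mathbf z\|\le C\|\ell_+\|$. By (N2), this is zero for $\delta\le0$ and $O(\delta^{5/4})$ for $\delta>0$.

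Next take $\mathbf z'=\mathbf z(\cdot+\eta)$. The difference $\mathcal T\mathbf z'-\mathbf z'$ is pointwise $O(|\eta|)$. It vanishes unless $\omega\in I$, $\omega+\eta\in I$, or $|X(\omega+\eta)|\ge c$. This set has bounded measure by Chebyshev's inequality. Thus $\|\partial_\omega\mathbf z\|\le C$.

The inequality $\sup|f|^2\le\|f\|\,\|\partial_\omega f\|$ now gives $\sup(|\mathbf z|+|X|)\le C\delta^{5/8}$. The fixed point is therefore a solution of the original equations. By (N2), it is supported in $I_\delta=\{|\omega-\omega_c|\le C\delta^{5/16}\}$.

**The profile.** We check that

$$u_\theta=\big[1-x^2+\tfrac\kappa\pi\mathcal Hu_\theta\big]_+. \tag{B4}$$

This is immediate for $\theta=0$. Otherwise let $\Omega(z)=(z-x_+)^{1-\theta}(z-x_-)^{1+\theta}$, with its cut on $[x_-,x_+]$. The choice of $x_\pm$ gives $\Omega=z^2-1+O(1/z)$.

On the upper side of the cut, $\Omega=-|\Omega|e^{-i\pi\theta}$. The function $(z^2-1-\Omega)/\kappa$ decays at infinity and has imaginary part $-u_\theta$ on the real axis. Its real part is therefore $\mathcal Hu_\theta/\pi$. So the bracket in Eq. (B4) equals $-\operatorname{Re}\Omega$, which is $u_\theta$ on the cut and $-|\Omega|$ off it. This proves Eq. (B4).

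Now take $\mathbf z'=(r_0,0)$, where
$$r_0(\omega)=\frac{\gamma_1\delta}a\,u_\theta\Big((\omega-\omega_c)\sqrt{\gamma_2/\gamma_1\delta}\Big).$$
Both $r_0$ and $\mathcal Hr_0$ are uniformly $O(\delta)$. By Eq. (B4) and (N2), $\mathcal T\mathbf z'-\mathbf z'$ is uniformly $o(\delta)$, and it is supported in $|\omega-\omega_c|\le C\sqrt\delta$. Equation (B3) gives $\|r-r_0\|=o(\delta^{5/4})$, which is Eq. (10).

**Bipartite clusters.** Let $\Pi=(\pi,\dots,\pi)$. Conjugation by the sublattice sign, together with $V\to-V$, shows that $\Lambda$ is invariant and $F$ is covariant under
$$(\omega,X_K,q_K)\to(-\omega,-X_{K+\Pi},q_{K+\Pi}).$$
By (N1), $\omega_c=0$ and $q_{c,K+\Pi}=q_{c,K}$. Then $b_{K+\Pi}=-b_K$, so $\kappa=0$ and
$$r=[\ell+a^{-1}b\cdot\mathcal H\sigma+\mathcal E]_+.$$

On $I_\delta$ we have $|\sigma|\le C\delta^{5/16}r$ and $|\mathcal E|\le C\delta^{5\vartheta/16}|X|$. If $f$ is supported in $I_\delta$ and $\|\partial_\omega f\|\le C$, then splitting the Hilbert transform at distance $\delta^4$ gives
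$$|\mathcal Hf|\le C\ln(1/\delta)\sup|f|+C\delta^2.$$

Applying this to $r$ and $\sigma$, we obtain
$$\sup|r-\ell_+|\le C\delta^{5\vartheta/16}\ln(1/\delta)\sup r+C\delta^2.$$
Hence $\sup r=O(\delta)$, and $r=\ell_++o(\delta)$ uniformly. With (N2), this proves uniform convergence in Eq. (10), and Eq. (12) follows. ∎
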